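\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Soldering freedom and pure impulsive waves on Kerr horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two black hole spacetimes can be soldered along a horizon in infinitely many ways, among them by BMS-like supertranslations. On the event horizons of Schwarzschild and of slowly rotating Kerr, every non-trivial soldering is known to require matter. We classify the matter-free solderings of two Kerr spacetimes at all spins, on outer, inner and extremal horizons, with no symmetry assumption on the soldering. Non-trivial ones exist precisely on the inner horizon, when $a/M$ belongs to an infinite sequence $\frac12>j_1>j_2>\cdots$ with $j_n\sim 2/(\pi n)$. At each of these spins the soldering is unique up to its amplitude, and is the supertranslation by a prolate spheroidal function. The resulting spacetimes are exact vacuum solutions containing an impulsive gravitational wave with a smooth, non-expanding front of spherical topology. We also show that every null dust shell on a rotating Kerr--Newman horizon is accompanied by an impulsive gravitational wave.
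\end{abstract}

\tableofcontents

\section{Introduction}

Supertranslations were discovered as symmetries of null infinity \cite{BBM,Sachs} and have counterparts on black hole horizons \cite{DGGP}. The theory of null shells \cite{BI,Poisson,BH} gives them a concrete meaning there. The induced metric of a Killing horizon is constant along its generators. One may therefore cut the spacetime along the horizon, slide each generator by a different amount, and solder the two pieces together again. The seam generally carries both null matter and an impulsive gravitational wave. On a null plane in flat space the matter can be absent, which is Penrose's construction of plane impulsive waves \cite{Penrose}. We ask whether this can happen on the horizon of a vacuum black hole, where the wave front is compact.

Blau and O'Loughlin \cite{Blau} developed the theory of such horizon shells and found that it cannot happen for Schwarzschild. Bhattacharjee and Bhattacharyya \cite{BB} extended the construction to the Kerr event horizon at first order in the rotation parameter and reached the same conclusion. They left open the case of finite rotation, where they expected different shell properties.

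The local equations are now well understood. Manzano and Mars \cite{MM1,MM2} obtained the stress tensor of a general null matching. The Dray--'t~Hooft shock wave \cite{DtH,Sfetsos} was generalized to rotating black holes in \cite{BS,Huber,BD}. In particular, the operator $\LL$ that governs the energy density below is the shock wave operator of Blake and Davison \cite{BD} at zero cosmological constant. The existence of a matter-free shell is a global question about the kernel of $\LL$, which is not self-adjoint when the hole rotates. This operator is closely related to the stability operator of marginally trapped surfaces. The spectrum of the latter was studied on the slowly rotating Kerr event horizon in \cite{BCK}. On the inner horizon of Reissner--Nordstr\"om, where spherical harmonics diagonalize it, it has zero modes at special charges \cite{BHP,HCNB,BCO}. These zero modes are the closest precedent we know for the phenomenon found here.

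In this paper we settle the question for the whole Kerr family.

\medskip
\noindent{\bf Main result.} {\it Let two Kerr spacetimes with $0\le a\le M$ be soldered along a horizon by a smooth map. There is a sequence
\begin{equation}\label{seq}
j_1>j_2>\cdots>0,\qquad 0.484<j_1<0.499,\qquad j_n=\frac{2}{\pi n}+O(n^{-2}),
\end{equation}
with the following property. A non-trivial soldering with vanishing surface stress tensor exists if and only if the two spacetimes have the same $M$ and $a$, the horizon is the inner one, and $a/M=j_n$ for some $n$. Up to isometries of the two sides, these solderings are exactly the supertranslations
\begin{equation}\label{wave}
V\to V+T_0\,S_n(c,\cos\theta),\qquad T_0\neq0,\qquad c=a|\kappa|.
\end{equation}
Each of them carries a non-zero impulsive gravitational wave.}
\medskip

Here $V$ is the Kruskal coordinate, $\kappa$ is the surface gravity of the inner horizon, and $S_n$ is the $n$th prolate spheroidal function of order zero. The spin $j_n$ is the unique root of equation (\ref{quant}). These waves cannot be seen in an expansion about the Schwarzschild horizon. We also show that on a rotating Kerr--Newman horizon there is no dust shell without a gravitational wave. The equations for such shells were written in \cite{BB} at first order in $a$, but were not solved.

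Section 2 recalls the junction conditions. In Section 3 we compute the shell for arbitrary spin and treat wave-free shells, the event horizon and the extremal horizon. In Section 4 we construct the waves (\ref{wave}). Section 5, the main technical part, shows that there are no others. We conclude in Section 6.

\section{Junction conditions on a horizon}

Let $\mathcal M_-$ and $\mathcal M_+$ lie to the past and future of a null hypersurface with coordinates $(V,x^A)$, generator $\partial_V$ and spatial metric $\sigma_{AB}$. Let $k$ be the transverse null vector with $k\cdot\partial_V=-1$ and $k\cdot\partial_A=0$, and let $\K_{ab}$ be the pull-back of $\nabla_\alpha k_\beta$. If the induced metrics agree, the soldered spacetime solves Einstein's equations in the distributional sense, with surface energy density, current and pressure \cite{BI,Poisson}
\begin{equation}\label{shell}
8\pi\mu=-\sigma^{AB}[\K_{AB}],\qquad 8\pi J^A=\sigma^{AB}[\K_{VB}],\qquad 8\pi p=-[\K_{VV}].
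\end{equation}
Brackets denote the jump from $-$ to $+$. When $p=J^A=0$ we speak of a {\it dust shell}. The trace-free part of $[\K_{AB}]$ is then the amplitude of the impulsive gravitational wave, a $\delta$-function in the Weyl tensor \cite{BH}. A soldering is {\it trivial} if $[\K_{ab}]=0$.

A Killing horizon is totally geodesic, so it inherits a connection $\D$ from each side (see \cite{ABL}). Since $k$ pulls back to $-dV$, we have $\K_{ab}=-\D_a\D_bV$. For an affine parameter $V$ we can write
\begin{equation}\label{hess}
-\D\D V=2\,\omega_A\,dx^AdV+\Theta_{AB}(V)\,dx^Adx^B,
\end{equation}
where $\omega_A$ does not depend on $V$.

A soldering consists of an isometry between the two spaces of generators, which we use to identify the $x^A$, and a map $V_+=F(V,x^A)$, where $V=V_-$ \cite{Blau,MM1}. We allow either sign of $F_V=\partial_VF$, so that $\mathcal M_+$ may be a time-reversed copy of its standard chart. The chain rule gives
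\[
\D^+\D^+F=F_V\,\D^+\D^+V+F_{VV}\,dV^2+2F_{VA}\,dVdx^A+\nabla_A\nabla_BF\,dx^Adx^B,
\]
with $\nabla_A$ the derivative of $\sigma_{AB}$ at fixed $V$. The left side is known from (\ref{hess}) applied to $V_+$. Solving for $\K^+=-\D^+\D^+V$, we obtain the horizon case of the formulas of \cite{MM1}:
\begin{equation}\label{jump}
\begin{split}
&[\K_{VV}]=\frac{F_{VV}}{F_V},\qquad [\K_{VA}]=\frac{F_{VA}}{F_V}+[\omega_A],\\
&[\K_{AB}]=\frac{\nabla_A\nabla_BF+2\omega^+_{(A}\nabla^{\phantom+}_{B)}F+\Theta^+_{AB}(F)}{F_V}-\Theta^-_{AB}(V).
\end{split}
\end{equation}

\section{Soldering freedom for shells of arbitrary spin}

\subsection{Horizon shell in Kerr--Newman spacetime}

Including a charge costs nothing in this section. Put $x=\cos\theta$ and $s=1-x^2$. In ingoing coordinates the metric is
\begin{equation}
g=-\frac{\Delta}{\Sigma}(dv-as\,d\phi)^2+2\,dr\,(dv-as\,d\phi)+\frac{\Sigma}{s}dx^2+\frac{s}{\Sigma}\big((r^2+a^2)d\phi-a\,dv\big)^2,
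\end{equation}
where $\Sigma=r^2+a^2x^2$ and $\Delta=r^2-2Mr+a^2+Q^2$. Let $r_h>0$ be a root of $\Delta$. From now on $\Sigma$ is evaluated at $r_h$, a prime denotes $\partial_x$, and
\begin{equation}
\begin{gathered}
R^2=r_h^2+a^2,\qquad \Omega=\frac a{R^2},\qquad \kappa=\frac{r_h-M}{R^2},\qquad \psi=\phi-\Omega v,\\
f=\frac{R^2}{\Sigma},\qquad P=fs,\qquad w=a\Big(\kappa+\frac{r_h}{\Sigma}\Big).
\end{gathered}
\end{equation}
The generators are labelled by $(x,\psi)$, and $\sigma=R^2(dx^2/P+P\,d\psi^2)$.

In the coordinates $(v,r,x,\psi)$, the gradient of $v$ on the horizon is $f\partial_r+(a^2s/\Sigma)\partial_v+\Omega\partial_\psi$. The last two terms are tangent to the horizon and preserve its metric. Hence $\D\D v$ is half the Lie derivative of $g$ along $f\partial_r$, pulled back to the horizon:
\begin{equation}
\begin{split}
\D\D v={}&-\kappa(dv-aP\,d\psi)^2-\frac{\Sigma'}{\Sigma}dx\,(dv-aP\,d\psi)\\
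&+\frac{r_hf^2}{P}dx^2+r_hPf(2-f)\,d\psi^2+\frac{2ar_hP}{\Sigma}dv\,d\psi .
\end{split}
\end{equation}
This equals $-\kappa\,dv^2-2\omega\,dv-\Xi$, with
\begin{equation}\label{data}
\begin{split}
\omega&=\frac{\Sigma'}{2\Sigma}dx-Pw\,d\psi,\\
\Xi&=-\frac{r_hf^2}{P}dx^2-\frac{aP\Sigma'}{\Sigma}dx\,d\psi+P\big(\kappa a^2P-r_hf(2-f)\big)d\psi^2 .
\end{split}
\end{equation}
For $\kappa\ne0$ we take $V=e^{\kappa v}/\kappa$, and (\ref{hess}) holds with $\Theta=\kappa V\,\Xi$. By analyticity it holds for all real $V$ in the Kruskal extension. For $\kappa=0$ we take $V=v$, and $\Theta=\Xi$.

Consider two copies of this spacetime with equal labels $(x,\psi)$ identified. By (\ref{jump}), $p=J^A=0$ holds exactly when
\begin{equation}
F=\alpha V+T(x,\psi),\qquad \alpha\neq0\ \text{constant}.
\end{equation}
If $\kappa\neq0$, the isometry $(U,V)\to(U/\alpha,\alpha V)$ of the Kruskal extension lets us set $\alpha=1$. In all cases
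\begin{equation}\label{dust}
\alpha[\K_{AB}]=\nabla_A\nabla_BT+2\omega_{(A}\nabla_{B)}T+Y\,\Xi_{AB},\qquad
Y=\begin{cases}\kappa T,&\kappa\neq0,\\ 1-\alpha,&\kappa=0.\end{cases}
\end{equation}
From (\ref{data}), $\Sigma\,\sigma^{AB}\Xi_{AB}=\kappa a^2s-2r_h$. The trace of (\ref{dust}) is therefore
\begin{equation}\label{mu}
-8\pi\alpha\Sigma\,\mu=\begin{cases}\LL T,&\kappa\neq0,\\ \LL T-2r_h(1-\alpha),&\kappa=0,\end{cases}
\end{equation}
where
\begin{equation}\label{L}
\LL=\partial_x\,s\,\partial_x+\frac{\Sigma^2}{R^4s}\partial_\psi^2-2\Omega(r_h+\kappa\Sigma)\partial_\psi-\kappa(2r_h-\kappa a^2s).
\end{equation}
For $Q=0$ this agrees with equations (3.10) and (3.12) of \cite{BD}. On the event horizon, to first order in $a$, it becomes $\Delta_{S^2}-1-\frac{3a}{2M}\partial_\psi$. This is the operator of \cite{BB}, up to the orientation of the azimuth.

The two polarizations of the wave are $W_+=\alpha([\K_{xx}]-[\K_{\psi\psi}]/P^2)$ and $W_\times=\alpha[\K_{x\psi}]/P$. Explicitly,
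\begin{equation}\label{pol}
\begin{split}
W_+&=\frac{(\Sigma T')'}{\Sigma}-\frac{T_{\psi\psi}}{P^2}+\frac{2wT_\psi}{P}-a^2\Big(\kappa+\frac{2r_h}{\Sigma}\Big)Y,\\
W_\times&=\frac1P\Big(T'_\psi+\Big(\frac{\Sigma'}{2\Sigma}-\frac{P'}{2P}\Big)T_\psi\Big)-wT'-\frac{a\Sigma'}{2\Sigma}Y .
\end{split}
\end{equation}

\subsection{Other identifications of the generators}\label{ident}

We check that (\ref{dust}) covers every dust shell between two Kerr spacetimes. The metric $\sigma$ is round only for $a=0$. In that case its area fixes $M$, and all its isometries extend to the spacetime.

For $a\ne0$, the Killing field of $\sigma$ with period $2\pi$ is unique up to sign. Its maximal norm $R^2/r_h$ and the area $4\pi R^2$ determine $r_h$ and $a$, and hence $M=R^2/2r_h$. So the two sides have the same parameters and the same type of horizon. The isometries of $\sigma$ are generated by rotations, $x\to-x$ and $\psi\to-\psi$. The first two extend to the spacetime. The third gives $[\omega]=2Pw\,d\psi$, which is not closed, because $Pw$ vanishes at the poles but not identically. By (\ref{jump}), no choice of $F$ can then cancel the current.

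\subsection{Special shells}\label{special}

\begin{itemize}
\item {\bf Dust without a gravitational wave.} {\it For $a\neq0$, a shell (\ref{dust}) with $W_+=W_\times=0$ is trivial.}

The equations separate into Fourier modes. Take a mode $T=\Sigma^{-1/2}G(x)e^{im\psi}$ with $(m,\kappa)\neq(0,0)$. Using $(\Sigma^{1/2})''=a^2r_h^2\Sigma^{-3/2}$, the two equations become
\begin{equation}
G''=Z^2G,\qquad ZG'+\tfrac12Z'G=0,
\end{equation}
where
\begin{equation}
Z=\frac{im}{P}-w=\frac{im}{s}-a(\kappa+im\Omega)-\frac{ar_h}{\Sigma}.
\end{equation}
Suppose $G\not\equiv0$. The second equation says that $ZG^2$ is a constant $Z_0\neq0$. The first gives $G''=Z_0^2/G^3$, and so $(G^2)'''=0$. Thus $1/Z$ is a polynomial of degree at most two. Since $Z$ has poles at both complex zeros of $\Sigma$, it must be a multiple of $1/\Sigma$. This forces $m=\kappa=0$, a contradiction.

For $m=\kappa=0$, the equation $W_\times=0$ gives $T'=-(1-\alpha)a^2x/r_h$. Then $W_+=-3(1-\alpha)a^2/r_h$. Hence $\alpha=1$ and $T$ is constant, and the shell is trivial.

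\item {\bf No matter, $\kappa>0$.} Multiplying $\LL T=0$ by $T$ and integrating gives
\begin{equation}\label{energy}
\int\Big(sT'^2+\frac{\Sigma^2}{R^4s}T_\psi^2+\kappa(2r_h-\kappa a^2s)T^2\Big)dx\,d\psi=0 .
\end{equation}
Since $\kappa a^2<r_h$, we get $T=0$. The conclusion of \cite{Blau,BB} thus holds on every subextremal event horizon, in line with the uniqueness of the shock profile stated in \cite{BD}.

\item {\bf No matter, $\kappa=0$.} Now $\LL T$ integrates to zero, so (\ref{mu}) forces $\alpha=1$. Then (\ref{energy}) shows that $T$ is constant, and the soldering is trivial.
\end{itemize}

It remains to find the kernel of $\LL$ on the inner horizon of Kerr, where $\kappa<0$ and the integrand in (\ref{energy}) has no sign.

\section{Pure impulsive waves on the inner horizon}

Let $Q=0$, $j=a/M\in(0,1)$, $q=\sqrt{1-j^2}$ and $r_h=M(1-q)$. It is convenient to use the parameter $N=q/(1-q)$, which increases from $0$ to $\infty$ as $j$ decreases from $1$ to $0$. Then $a^2/r_h^2=2N+1$, and
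\begin{equation}\label{par}
\begin{gathered}
j=\frac{\sqrt{2N+1}}{N+1},\qquad 2r_h|\kappa|=q=\frac N{N+1},\qquad \epsilon\equiv a\Omega=\frac{2N+1}{2N+2},\\
c\equiv a|\kappa|=\frac{q(1+q)}{2j},\qquad c^2=\frac{N^2(2N+1)}{4(N+1)^2}.
\end{gathered}
\end{equation}

For axisymmetric $T$, the equation $\LL T=0$ reads
\begin{equation}\label{axi}
(sT')'+(c^2s+q)T=0 .
\end{equation}
The prolate spheroidal equation $(sS')'+(\chi-c^2x^2)S=0$ has a solution regular at $x=\pm1$ exactly for a sequence of simple eigenvalues $\chi_0(c)<\chi_1(c)<\cdots$. The eigenfunction $S_n(c,x)$ is real and entire, has the parity of $n$, and has $n$ zeros in $(-1,1)$ \cite{SP}. So (\ref{axi}) has a non-zero regular solution if and only if, for some $n$,
\begin{equation}\label{quant}
\lambda_n(c)\equiv\chi_n(c)-c^2=\sqrt{1-j^2}.
\end{equation}

The $\lambda_n$ are the eigenvalues of $-\partial_xs\partial_x-c^2s$. They start at $\lambda_n(0)=n(n+1)$ and decrease strictly with $c$. They tend to $-\infty$, by the min-max principle applied to polynomials of degree at most $n$. Both $c$ and $q$ increase with $N$, so $\lambda_n-q$ decreases strictly from $n(n+1)$ to $-\infty$.

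It follows that (\ref{quant}) has no root in $(0,1)$ for $n=0$, and exactly one root $j_n$ for each $n\geq1$. Since $\lambda_{n+1}>\lambda_n$, we have $j_{n+1}<j_n$.

At $j=j_n$ the soldering (\ref{wave}) has $\mu=J^A=p=0$. This holds for every finite $T_0$, because (\ref{dust}) is exact. By Section \ref{special}, $W_+$ and $W_\times$ do not both vanish. The soldered spacetime therefore has vanishing distributional Ricci tensor, and its Weyl tensor has a $\delta$-function whose amplitude is smooth on the whole sphere.

\begin{itemize}
\item {\bf The largest spin.} In the odd sector, the trial function $x$ has Rayleigh quotient $2-\frac25c^2$ and variance $\frac{12}{175}c^4$. Also $\lambda_3\geq12-c^2$. For $c^2<3$, the Rayleigh and Temple inequalities \cite[Section XIII.2]{RS} give
\begin{equation}
2-\frac25c^2-\frac{12\,c^4}{175\,(10-\frac35c^2)}\le\lambda_1\le2-\frac25c^2 .
\end{equation}
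At $N=13/2$ this gives $\lambda_1>0.89>q$. At $N=7$ it gives $\lambda_1<0.86<q$. Hence $\sqrt{15}/8<j_1<2\sqrt{14}/15$, which implies the bounds in (\ref{seq}).

\item {\bf Large $n$.} At $j_n$ we have $c^2\ge n(n+1)-1$, so $c\to\infty$. We count the zeros of the solution of (\ref{axi}) with $T(1)=1$, assuming $c>1$.

For $x\geq x_0\equiv1-1/(2c)$ we have $c^2s+q<c+1$. As long as $T>0$ on $[x,1]$, the identity $sT'=\int_x^1(c^2s+q)T$ gives $0<T'<c+1$. Thus $T\geq1-(c+1)/(2c)>0$ on $[x_0,1]$, and all $n$ zeros lie in $|x|<x_0$.

The function $\zeta=\sqrt s\,T$ satisfies $\zeta''+(c^2+q/s+1/s^2)\zeta=0$. Its phase, defined by $\tan\vartheta=c\zeta/\zeta'$, obeys
\[
\vartheta'=c+\frac1c\Big(\frac qs+\frac1{s^2}\Big)\sin^2\vartheta .
\]
Since $s\geq1-|x|$, the integral of the second term over $|x|<x_0$ is at most $8$. Therefore $\pi n=2c+O(1)$. With $c=1/j+O(j)$, this gives the asymptotics in (\ref{seq}).
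\end{itemize}

\section{Absence of non-axisymmetric waves}

We now show that on the Kerr inner horizon every smooth solution of $\LL T=0$ is axisymmetric. The idea is that the equation fixes two expectation values of a non-axisymmetric mode exactly. These confine the spin and the azimuthal number to a bounded range. Within that range they lead to three inequalities that cannot all hold. All decimals below are values of explicit rational functions at rational points, rounded in the safe direction.

\subsection{Two exact moments}

Since $\LL$ is real, it is enough to consider $T=g(x)e^{-im\psi}$ with an integer $m\geq1$. Smoothness means $g=s^{m/2}y$ with $y$ smooth on $[-1,1]$. We may take $g$ even or odd, and we suppose $g\not\equiv0$. Define
\begin{equation}\label{defs}
\begin{gathered}
\nu=2m+3,\qquad \xi=m\epsilon,\qquad z=(\xi-ic)^2,\\
X=\frac{N+2}{N(2N+1)},\qquad E=\frac{(N-m)^2}{2N}.
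\end{gathered}
\end{equation}
We have $\Sigma/R^2=1-\epsilon s$ and $r_h+\kappa\Sigma=\kappa a^2(x^2-X)$. So $\LL T=0$ becomes
\begin{equation}\label{ode}
(sg')'=\Big(\frac{m^2(1-\epsilon s)^2}{s}-c^2s-q+2i\xi c\,(x^2-X)\Big)g .
\end{equation}
From (\ref{par}) one finds $c^2(1-X)+q=N/2$ and $2\epsilon-1-\epsilon^2(1-X)=1/(2N)$. With these, (\ref{ode}) takes the form
\begin{equation}\label{main}
(H-E)\,g=z\,(x^2-X)\,g,\qquad H=-\partial_xs\partial_x+\frac{m^2}{s}-m(m+1).
\end{equation}
In $L^2(-1,1)$ the operator $H$ has the associated Legendre functions $P_l^m$, $l\ge m$, as eigenfunctions, with eigenvalues $l(l+1)-m(m+1)$. For any $g=s^{m/2}y$, integration by parts gives
\begin{equation}\label{ibp}
\int s^{m+1}|y'|^2dx=(g,Hg),\qquad \int xs^{m+1}(|y|^2)'dx=\big(g,(\nu x^2-1)g\big).
\end{equation}

Write $\langle\cdot\rangle$ for the normalized expectation value in $g$. Take the inner product of (\ref{main}) with $g$. Since $\im z\neq0$, the imaginary and real parts give
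\begin{equation}\label{mom}
\langle x^2\rangle=X,\qquad \langle H\rangle=E .
\end{equation}
In particular $X<1$, so $N>1$.

\subsection{Reduction to a bounded range}

\begin{itemize}
\item {\bf Lower bound on $N$.} By (\ref{ibp}), (\ref{mom}) and the Cauchy--Schwarz inequality,
\[
(\nu X-1)^2\le4E\langle x^2s\rangle\le4EX(1-X).
\]
With $\delta=N-m$, this reads
\[
\big(3(N+1)-(N+2)\delta\big)^2\le\delta^2(N+2)\frac{N^2-1}{N}.
\]
The right side is at most $\delta^2(N+2)^2$. Hence
\begin{equation}\label{low}
N-m\geq\frac{3(N+1)}{2(N+2)}>1 .
\end{equation}

\item {\bf Upper bound on $N$.} The function $I=s\im(\bar gg')$ vanishes at $x=0$ and $x=1$, and $I'=2\xi c(x^2-X)|g|^2$. So $I<0$ on $(0,1)$, and $g$ has no zero there. By (\ref{ode}), the modulus $\rho=|g|$ satisfies
\[
(s\rho')'\geq-(C-c^2x^2)\rho,\qquad C=c^2+q,\qquad \rho'(0^+)\geq0 .
\]
Suppose $N\geq14$, so that $C>6$. Put $L^2=2/C$ and $\rho_0=1-x^2/L^2$. On $[0,L]$,
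\[
-(s\rho_0')'=C(1-3x^2)\geq(C-c^2x^2)\rho_0 .
\]
Indeed, this holds at both ends, and as functions of $x^2$ the middle expression is linear and the last is convex. Therefore $s(\rho'\rho_0-\rho\rho_0')$ is non-negative at $0^+$ and non-decreasing. So $\rho/\rho_0$ is non-decreasing on $(0,L)$.

The mean of $x^2$ with weight $\rho_0^2$ on $[0,L]$ is $L^2/7$. The inequality $X<L^2/7$ is equivalent to $2N^3-23N^2-66N-48>0$, which holds for $N\geq14$. Thus
\[
\int_0^1(x^2-X)\rho^2dx\ \geq\ \frac{\rho^2}{\rho_0^2}\bigg|_{x=\sqrt X}\int_0^L(x^2-X)\rho_0^2\,dx>0,
\]
contradicting (\ref{mom}). Together with (\ref{low}), we conclude that
\begin{equation}\label{range}
m+1<N<14,\qquad m\le12,\qquad E<\frac{(14-m)^2}{28}.
\end{equation}

\item {\bf Odd modes.} If $g$ is odd, then $E\geq2m+2$. By (\ref{range}) this requires $m=1$. Then $N>9$, and so $X<0.065$. Expanding $\int s^2|y'-sy/x|^2dx\geq0$ gives
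\[
E\geq\langle6s+s^2\rangle\geq7-8X>6.4 .
\]
This contradicts $E<169/28$. Hence $g$ is even.
\end{itemize}

\subsection{Three inequalities}

Let $\varphi_k$ be the normalized function $P^m_{m+2k}$. The first three eigenvalues of $H$ on even functions are $0$, $2\nu$ and $4\nu+8$. The Legendre recurrence gives
\[
x^2\varphi_0=\nu^{-1}\varphi_0+b_0\varphi_1,\qquad x^2\varphi_1=b_0\varphi_0+X_1\varphi_1+b_1\varphi_2,
\]
where
\begin{equation}
b_0^2=\frac{2(\nu-1)}{\nu^2(\nu+2)},\qquad X_1=\frac{5\nu-4}{\nu(\nu+4)},\qquad b_1^2=\frac{12\nu(\nu+1)}{(\nu+2)(\nu+4)^2(\nu+6)} .
\end{equation}
Set
\begin{equation}
\Gamma=2\nu-E,\qquad u=X-\nu^{-1},\qquad \beta=X_1-X .
\end{equation}
By (\ref{range}), $\Gamma>0$. Since $\langle H\rangle=E$, the component of $g$ along $\varphi_0$ is non-zero. We normalize $g=\varphi_0+g_\perp$, with $g_\perp=\sum_{k\ge1}g_k\varphi_k$. Then $(g_\perp,(H-E)g_\perp)=E$, and so
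\begin{equation}\label{norm}
\Gamma\|g_\perp\|^2\le E,\qquad \Gamma|g_1|^2+2\Gamma|g_2|^2\le E .
\end{equation}

The $\varphi_0$ component of (\ref{main}) is $b_0g_1=u-E/z$. With (\ref{norm}), this gives the first inequality:
\begin{equation}\label{A}
\Gamma\,|u-E/z|^2\le b_0^2E .
\end{equation}

The $\varphi_1$ component is $zb_0=(\Gamma-z\beta)g_1-zb_1g_2$. Cauchy--Schwarz and (\ref{norm}) give the second:
\begin{equation}\label{B}
b_0^2|z|^2\le ED,\qquad D=\Gamma-2\beta\re z+\frac{|z|^2}{\Gamma}\Big(\beta^2+\frac{b_1^2}2\Big).
\end{equation}

For the third, let $m\ge4$, so that $u<1/4$ and $E<\Gamma$. From $\langle x^2\rangle=X$ and the value of $g_1$,
\[
\big(g_\perp,(x^2-X)g_\perp\big)=u-2b_0\re g_1=2E\re(1/z)-u .
\]
Expand $\int s^{m+1}|y'-\nu xy|^2dx\geq0$ for arbitrary $y$, and use (\ref{ibp}) and $x^2s\le1/4$. The result is the inequality of quadratic forms $x^2\le\frac14+\frac1\nu+H/\nu^2$. Applied to $g_\perp$, it yields
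\[
2E\re\frac1z-u\le\Big(\frac14-u+\frac E{\nu^2}\Big)\frac E\Gamma+\frac E{\nu^2}=\frac E\Gamma\Big(\frac14+\frac2\nu-u\Big).
\]
With $u_+=\max(u,0)$ and $E<\Gamma$, it follows that
\begin{equation}\label{C}
2\re\frac1z\le\frac{u_+}{E}+\frac{1}{\Gamma}\Big(\frac14+\frac2\nu\Big).
\end{equation}

\subsection{The inequalities are incompatible}

Fix $m$. On the range (\ref{range}), the quantities $\xi$, $c$, $E$ and $|z|=\xi^2+c^2$ increase with $N$, while $X$, $u$ and $\Gamma$ decrease. The ratio $c^2/\xi^2=N^2/(m^2(2N+1))$ increases, and it stays below $1$ when $m\geq4$. So for $m\ge4$,
\[
\re\frac1z=\frac{1}{|z|}\,\frac{1-c^2/\xi^2}{1+c^2/\xi^2}
\]
is positive and decreasing. Each inequality can therefore be tested on a whole interval of $N$ from values at its ends.

\begin{itemize}
\item {\bf The cases $m=1,2,3$.} Keeping only the imaginary part in (\ref{A}) gives
\begin{equation}\label{A1}
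4\xi^2c^2E\,\Gamma\le b_0^2|z|^4 .
\end{equation}
By (\ref{low}), $N>N_0$, where $N_0=2,\,3,\,17/4$ respectively. On each interval we evaluate $\xi^2c^2$ at the left end and $|z|$ at the right end. The product $E\Gamma$ is concave in $E$, so its minimum is at one of the ends. The table lists a lower bound for the left side of (\ref{A1}), followed by an upper bound for the right side.
\[
\begin{array}{c|ccc}
m&[N_0,5]&[5,9]&[9,14]\\ \hline
1&3.7>2.7&86>24&318>127\\
2&27>22&302>85&1705>279\\
3&150>145&406>369&4000>845
\end{array}
\]
So (\ref{A1}) fails throughout, and $m\geq4$.

\item {\bf If $m=4$, then $N>5.75$.} For $5<N\le5.75$ we have $u>0$, and
\[
|u-E/z|^2\geq\frac{2uE(|z|-\re z)}{|z|^2}=\frac{4uEc^2}{|z|^2}.
\]
So (\ref{A}) requires $4uc^2\Gamma\le b_0^2|z|^2$. The right side increases with $N$. The left side decreases, because
\[
uc^2=\frac{N(22+10N-2N^2)}{44(N+1)^2}.
\]
At $N=5.75$ the left side exceeds $3.33$ and the right side is below $3.25$. This excludes the whole interval.

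\item {\bf If $m=5$, then $N>6.85$.} For $6<N\le6.85$ we have
\[
E<\tfrac14,\qquad 0.173<\beta<0.189,\qquad \re z>18.75,\qquad 23.94<|z|<24.72 .
\]
Also $b_1^2<0.0266$ and $25.75<\Gamma<26$. Hence $D<21$ and $ED<5.25$. But $b_0^2|z|^2>5.42$, contradicting (\ref{B}).

\item {\bf If $m\geq6$, then $E>0.285$.} Suppose not. Since $N<14$, we then have $m+1<N<m+3$. Using $c^2<N/2$ and $X<9/(7\nu)$, we find
\[
|z|<\frac{\nu^2}4,\qquad \re z>\frac79|z|,\qquad \frac{2.4}\nu<\beta<\frac5\nu,\qquad b_1^2<\frac{12}{\nu^2},\qquad \Gamma>2\nu-1 .
\]
Therefore
\[
\frac{|z|}{\Gamma}\Big(\beta+\frac{b_1^2}{2\beta}\Big)<\frac{15\nu}{8(2\nu-1)}<1<\frac{2\re z}{|z|},
\]
and so $D<\Gamma<2\nu$. Next, $\xi^2>m^2-m^2/(m+2)\geq m^2-m+\frac32$ and $c^2>\frac N2-\frac34>\frac m2-\frac14$. Inequality (\ref{B}) now gives
\[
E>\frac{\nu-1}{\nu^3(\nu+2)}\Big(m^2-\frac m2+\frac54\Big)^2 .
\]
The right side increases with $m$ and exceeds $0.286$ at $m=6$, a contradiction.

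In view of (\ref{range}), this excludes $m=12$. For $m=6,\dots,11$ it gives $N>8.15,\ 9.3,\ 10.4,\ 11.5,\ 12.5,\ 13.5$ respectively.

\item {\bf The remaining intervals.} We apply (\ref{C}). The term $u_+/E$ is evaluated at the left end of each interval, and the other two terms at the right end. The entries are in units of $10^{-4}$.
\[
\begin{array}{c|c|c|c|c}
m&N&2\re(1/z)\geq&u_+/E\le&(\frac14+\frac2\nu)/\Gamma\le\\ \hline
4&[5.75,\,6]&871&636&200\\
4&[6,\,7]&780&350&203\\
4&[7,\,14]&381&0&235\\
5&[6.85,\,7.2]&609&440&158\\
5&[7.2,\,14]&387&181&175\\
6&[8.15,\,14]&342&188&139\\
7&[9.3,\,14]&290&112&115\\
8&[10.4,\,14]&244&75&97\\
9&[11.5,\,14]&206&48&85\\
10&[12.5,\,14]&175&46&75\\
11&[13.5,\,14]&149&44&67
\end{array}
\]
In every row the third column exceeds the sum of the last two, so (\ref{C}) fails.
\end{itemize}

No value of $m\geq1$ survives. The kernel of $\LL$ on the Kerr inner horizon is therefore spanned by $S_n$ when $j=j_n$, and is zero at every other spin. Together with Sections \ref{ident}, \ref{special} and 4, this proves the main result.

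\section{Summary and discussion}

We have determined every way of soldering two Kerr spacetimes along a horizon without matter. On the event horizon only trivial solderings exist, up to and including extremality. On the inner horizon there is a one-parameter family of pure impulsive waves at each spin $j_n$, and nothing else. In particular, a Kerr black hole with $a\geq M/2$ supports no such wave on either horizon. Dust without a wave does not occur at any non-zero spin.

Knowing the kernel also tells us which dust shells the inner horizon can carry. The operator $\LL$ is elliptic on the sphere, and its adjoint for the measure $dx\,d\psi$ is obtained by $\psi\to-\psi$. By the Fredholm alternative, if $j$ is not one of the $j_n$, every smooth density $\mu(x,\psi)$ comes from exactly one supertranslation. At $j=j_n$ a density can be realized if and only if $\int\Sigma\,\mu\,S_n\,dx\,d\psi=0$. The supertranslation is then fixed only up to the free wave (\ref{wave}).

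The special spins have a geometric meaning in the unsoldered spacetime too. By (\ref{jump}), the transverse null expansion of the cut $V=T$ is $\Sigma^{-1}\LL T$. So the bifurcation sphere is the only cut of the inner horizon on which both null expansions vanish, except at $j=j_n$. There it belongs to a one-parameter family of such surfaces.

These statements concern exact solutions. Inner horizons are sensitive to perturbations, and we make no claim about the formation or stability of the waves. Section 5 also uses the vacuum relation between $\kappa$, $r_h$ and $a$. Whether a rotating inner horizon with charge, or with a cosmological constant, admits non-axisymmetric matter-free shells is not decided here.

\end{document}
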